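# On the existence of $F$-crystals near a given one

Claude

*Autonomous unpublished manuscript*

Let $(N,F)$ be an isocrystal of dimension $n$ over the completion $L$ of the maximal unramified extension of a $p$-adic field. Its Newton slopes, in decreasing order, form a vector $\nu\in(\mathbb Q^n)_+$. For lattices $M,M'$ in $N$ we write $\operatorname{inv}(M,M')=\xi\in(\mathbb Z^n)_+$ if $M$ has a basis $(e_j)$ such that $(\pi^{\xi_j}e_j)$ is a basis of $M'$. The Hodge vector of $M$ is $\boldsymbol\mu(M)=\operatorname{inv}(M,FM)$. We put $v[i]=v_1+\dots+v_i$, and write $v\le v'$ if $v[i]\le v'[i]$ for all $i$, with equality for $i=n$.

Mazur's inequality says that $\boldsymbol\mu(M)\ge\nu$. Kottwitz and Rapoport proved the converse: every $\mu\in(\mathbb Z^n)_+$ with $\mu\ge\nu$ is the Hodge vector of a lattice ([KR], Theorem A; see also [FR]). We determine how close to a given lattice such a lattice can be found. Put $h(\mu)=\max_i\lfloor\mu[i]-\nu[i]\rfloor$.

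**Theorem A.** *Let $\mu\in(\mathbb Z^n)_+$ with $\mu\ge\nu$, and let $M$ be any lattice in $N$, with Hodge vector $\lambda$. Let $\delta_1\ge\dots\ge\delta_n$ be the numbers $\max(0,\lambda[i]-\mu[i])$, arranged in decreasing order.*

*(i) There is a lattice $M'\subset M$ with $\boldsymbol\mu(M')\le\mu$ and*
$$\operatorname{inv}(M,M')[k]\le\delta[k]\qquad(k=1,\dots,n).$$
*For all $\nu,\lambda,\mu$ there is an $M$ for which none of these bounds can be lowered.*

*(ii) There is a lattice $M'$ with $\boldsymbol\mu(M')=\mu$ and $\pi^{h(\lambda)+h(\mu)}M\subset M'\subset M$. For $n\ge3$ no smaller function of $h(\lambda)$ and $h(\mu)$ will do.*

Thus in (i) the exponent of $M/M'$ is at most the largest height of one Hodge polygon over the other, and its length is at most the sum of these heights. Part (ii) contains the theorem of Kottwitz and Rapoport, which our proof does not use. One would like to have $\boldsymbol\mu(M')=\mu$ together with the bound in (i). This is false: already for $n=3$, no function of $\lambda-\mu$ bounds the isogeny (Remark 5.4).

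The question makes sense for any connected reductive group $G$. Let $\mathcal B$ be the building of $G_{\rm ad}(L)$, let $b\in G(L)$ have Newton point $\nu$, and put $F=b\sigma$. Each $x\in\mathcal B$ has a Hodge vector $\boldsymbol\mu(x)=\operatorname{inv}(x,Fx)$ in the closed Weyl chamber $V^+$. Mazur's inequality reads $\boldsymbol\mu(x)^\diamond\ge\nu$, where $\diamond$ is the Galois average. Choose any norm invariant under the Weyl group, and put $d(x,y)=\|\operatorname{inv}(x,y)\|$. Define
$$R(v)=\max_c\ \min\{\|\xi\|;\ \xi-c\xi\ge v\},$$
where $c$ runs through the twisted Coxeter elements. This function does not involve $b$.

**Theorem B.** *Let $\mu\in V^+$ with $\mu^\diamond\ge\nu$.*

*(i) For every $x\in\mathcal B$ there is $y\in\mathcal B$ with $\boldsymbol\mu(y)\le\mu$ and $d(x,y)\le R(\boldsymbol\mu(x)-\mu)$.*

*(ii) For every $\lambda\in V^+$ with $\lambda^\diamond\ge\nu$ there is $x$ with $\boldsymbol\mu(x)=\lambda$ such that $d(x,y)\ge R(\lambda-\mu)$ whenever $\boldsymbol\mu(y)\le\mu$.*

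For a parahoric subgroup $K$, let $X(\mu,b)_K$ be the union of affine Deligne–Lusztig varieties defined in [KR], section 3. We map it to $\mathcal B$ by taking barycenters of facets.

**Theorem C.** *There is a constant $C$, depending only on $G$ and the norm, with the following property. For all $K$, $\mu$ and $[b]\in B(G,\mu)$, the distance from any $x\in\mathcal B$ to $X(\mu,b)_K$ is at most $R(\boldsymbol\mu(x)-\mu)+C$. For the points in Theorem B(ii) it is at least $R(\boldsymbol\mu(x)-\mu)$.*

Section 1 proves the existence statement in Theorem A(i). Section 2 sets up the general problem, and sections 3 and 4 prove Theorem B and the optimality in Theorem A(i). Section 5 treats Theorem A(ii), and section 6 treats Theorem C. The constant $C$ is obtained by contradiction, and we have no explicit value for it.

The existence theorem of [KR] was extended to other groups by Lucarelli [L], Gashi [G] and He [H1]. The non-emptiness of $X(\mu,b)_K$, conjectured in [KR], is due to Wintenberger [W] for quasi-split groups and to He [H2] in general. We use [H2] in the proof of Theorem C.

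The earlier bounds on distances known to us concern the smallest possible target. For $\mu=\nu$, Rapoport and Zink [RZ] proved that some bound exists in Theorem B(i). Linear estimates for displacement functions were given by Rousseau [Ro] and Ramos-Cuevas [RC], and the set where $\boldsymbol\mu(x)=\nu$ is studied in [CN]. Lau, Nicole and Vasiu found the optimal bound for the distance from a Dieudonné module to a minimal one ([LNV], Theorem 1.5), and Xiao [X] studied this distance for isosimple $F$-crystals. The bound of [LNV] is the minuscule case of (5.1) below.

**Notation.**

- $E$ is a finite extension of $\mathbb Q_p$, and $\pi$ is a uniformizer of $E$.
- $L$ is the completion of the maximal unramified extension of $E$, and $O_L$ is its ring of integers.
- $\sigma$ is the Frobenius automorphism of $L/E$.

## 1. The result for $\mathrm{GL}_n$

We keep the notation of Theorem A.

**Proposition 1.1.** *There is a lattice $M'\subset M$ with $\boldsymbol\mu(M')\le\mu$ and $\operatorname{inv}(M,M')[k]\le\delta[k]$ for all $k$.*

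This follows by iterating the next lemma.

**Lemma 1.2.** *Let $S\subset\{1,\dots,n-1\}$. Suppose that $\lambda'\in(\mathbb Z^n)_+$ satisfies $\lambda'\ge\nu$, and that $\lambda[i]-\lambda'[i]$ is $1$ for $i\in S$ and $0$ otherwise. Then there is a lattice $M_1$ with $\pi M\subset M_1\subset M$, $\operatorname{length}(M/M_1)\le|S|$ and $\boldsymbol\mu(M_1)\le\lambda'$.*

Indeed, we use induction on $\delta_1$. If $\delta_1=0$, take $M'=M$. Otherwise define $\lambda'$ by
$$\lambda'[i]=\min(\lambda[i],\ \mu[i]+\delta_1-1).$$
This is a concave function of $i$, and $\lambda'\ge\nu$. So Lemma 1.2 applies with $S=\{i;\ \lambda[i]-\mu[i]=\delta_1\}$. The vector $\delta'$ attached to $M_1$ satisfies $\delta'_1<\delta_1$ and $\delta'[k]\le\delta[k]-\min(k,|S|)$. Apply the induction hypothesis to $M_1$ and use
$$\operatorname{inv}(M,M')\le\operatorname{inv}(M,M_1)+\operatorname{inv}(M_1,M').$$

To prove Lemma 1.2 we need a good basis.

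**Lemma 1.3.** *There are bases $(e_j)$ and $(e'_j)$ of $M$, integers $l_j$ and a permutation $w$ such that*
$$Fe_j=\pi^{l_j}e'_j,\qquad e'_j\equiv e_{w(j)}\pmod{\pi M}.$$

**Proof.** Let $C^a$ and $D_a$ be the images in $M/\pi M$ of $M\cap\pi^aF^{-1}M$ and $M\cap\pi^{-a}FM$. The maps $\pi^{-a}F$ induce semilinear bijections $C^a/C^{a+1}\to D_a/D_{a-1}$. These data form an $F$-zip, which is isomorphic to a standard one by [MW], (1.9) and (4.4). This means that there is a basis $(\bar e_j)$ splitting both filtrations, such that the bijections take basis vectors to basis vectors.

Say $\bar e_j$ has degree $l_j$ for $C^\bullet$ and is taken to $\bar e_{w(j)}$. Lift $\bar e_j$ to $e_j\in M\cap\pi^{l_j}F^{-1}M$. Modulo $\pi$, the vector $\pi^{-l_j}Fe_j$ differs from $\bar e_{w(j)}$ by an element of $D_{l_j-1}$, which is the class of $\pi^{1-l_j}Fm$ for some $m\in M$. Replace $e_j$ by $e_j-\pi m$. ∎

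**Proof of Lemma 1.2.** For $\xi\in\{0,1\}^n$, the lattice with basis $(\pi^{\xi_j}e_j)$ also has the basis $(\pi^{\xi_{w(j)}}e'_j)$. Its Hodge slopes are therefore $l_j+\xi_j-\xi_{w(j)}$. Write $\xi(A)=\sum_{j\in A}\xi_j$. We need a $\xi$ with at most $|S|$ non-zero entries such that
$$\xi(A)-\xi(wA)\le\lambda'[\,|A|\,]-l(A)\qquad\text{for all }A\subset\{1,\dots,n\}.\tag{1.1}$$

Consider the directed graph with an arc from $w^{-1}(k)$ to $k$ carrying the flow $\xi_k$. The left side of (1.1) is the flow into $A$ minus the flow out of $A$. The right side is an integer-valued submodular function of $A$, because $\lambda'[i]$ is concave in $i$. By the theorem of Edmonds and Giles [EG], any such system of inequalities, together with $0\le\xi_k\le1$, defines a polytope with integral vertices. It therefore suffices to find a real solution of (1.1) in
$$Q=\{\xi\in[0,1]^n;\ \xi[n]\le|S|\}.$$

Suppose there is none. Then a linear form strictly separates $\{l+\xi-\xi\circ w;\ \xi\in Q\}$ from the convex hull of $S_n\lambda'$. All these vectors have the same coordinate sum. So we may take the form to be $v\mapsto\sum t_iv(A_i)$, where $t_i\ge0$ and $A_1\subset\dots\subset A_{n-1}$ is a chain with $|A_i|=i$. Its maximum on the convex hull is $\sum t_i\lambda'[i]$. We obtain a contradiction by finding $\xi\in Q$ which satisfies (1.1) for all the $A_i$.

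Call $i$ *bad* if $l(A_i)>\lambda'[i]$. Then $i\in S$ and $l(A_i)=\lambda[i]=\lambda'[i]+1$. We claim that $wA_i\ne A_i$. Otherwise let $B$ be the complement of $A_i$. The operator $\pi^{-l(B)}\wedge^{n-i}F$ preserves $\wedge^{n-i}M$, and modulo $\pi$ it fixes $\wedge_{j\in B}e_j$ up to sign. So its slopes are not all positive, which means that $\nu_{i+1}+\dots+\nu_n\le l(B)$. This gives $\nu[i]\ge\lambda[i]>\lambda'[i]$, contrary to the hypothesis.

For each bad $i$ choose $k_i\in wA_i\setminus A_i$, and let $\xi$ be the indicator function of the set of the $k_i$. If $k_i\in A_j$, then $j>i$, and hence $k_i\in wA_j$. Therefore $\xi(A_j)-\xi(wA_j)$ is at most $0$ for all $j$, and at most $-1$ for bad $j$. This is (1.1) for the $A_j$. ∎

## 2. The general problem

Let $G$ be a connected reductive group over $E$. Fix a maximal $L$-split torus defined over $E$, whose apartment $\mathcal A\subset\mathcal B$ contains a $\sigma$-stable alcove $\mathfrak a$. Let $\tilde W\supset W_a$ be the Iwahori–Weyl group and the affine Weyl group, and let $W$ be the finite Weyl group. Let $V$ be the space of translations of $\mathcal A$. We identify it with its dual by a scalar product invariant under $W$ and $\sigma$, with length $|\cdot|$.

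We use the reduced root system for which $W_a=Q^\vee\rtimes W$. A closed chamber $V^+$ determines simple roots $\alpha_i$, reflections $s_i$ and fundamental weights $\omega_i$, indexed by $i\in\Delta$. We write $v\le v'$ if $v'-v$ is a non-negative real combination of the $\alpha_i^\vee$. For $v,v'\in V^+$ this means that $v\in\operatorname{Conv}(Wv')$.

The linear part of $\sigma$ lies in $W\sigma_0$ for a unique $\sigma_0$ preserving $V^+$, and $\diamond$ is the average under $\sigma_0$. For a $\sigma_0$-orbit $\mathcal O\subset\Delta$ put $\omega_{\mathcal O}=\sum_{i\in\mathcal O}\omega_i$. A *twisted Coxeter element* is a product $c=s_{i_1}\cdots s_{i_r}\sigma_0$, with one index from each orbit, in any order. It is well known that $1-c$ is invertible.

Our norm $\|\cdot\|$ is $W$-invariant, but need not be symmetric. Put $\|\chi\|^*=\max_{\|\xi\|\le1}(\chi,\xi)$. By separation of convex sets, $R(v)$ is the least $r\ge0$ such that
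$$(\chi,v)\le r\,\|\chi-c^{-1}\chi\|^*\qquad\text{for all }\chi\in V^+\text{ and all }c.\tag{2.1}$$

For $x,y\in\mathcal B$, let $\operatorname{inv}(x,y)$ be the dominant conjugate of $y-x$, formed in any apartment containing both points. Signs are chosen so that $\pi^\mu$ translates $\mathcal A$ by $\mu$. For geodesics $x_t,y_t$ with $0\le t\le1$ one has
$$\operatorname{inv}(x,z)\le\operatorname{inv}(x,y)+\operatorname{inv}(y,z),\tag{2.2}$$
$$\operatorname{inv}(x_t,y_t)\le(1-t)\operatorname{inv}(x_0,y_0)+t\operatorname{inv}(x_1,y_1).\tag{2.3}$$
These are standard, cf. [C], 5.2.8. For (2.2), retract onto an apartment containing $x$ and $z$. For (2.3), reduce by (2.2) to the case $x_0=y_0$, and cut $[x_1,y_1]$ into pieces each of which lies in an apartment with $x_0$.

Let $F=b\sigma$. By (2.3) the following functions on $\mathcal B$ are convex:

- $d(x,\cdot)$, for any $x$;
- $f_\chi=(\chi,\boldsymbol\mu(\cdot))$, for $\chi\in V^+$;
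- $\varphi\circ\boldsymbol\mu$, for any $W$-invariant convex function $\varphi$ on $V$.

Every $\sigma$-conjugacy class contains an element $b$ normalizing our torus ([H2], 2.2). Then $F$ acts on $\mathcal A$ by an affine map, and there is $x_0\in\mathcal A$ such that $Fx_0-x_0$ is fixed by the linear part. We may choose $V^+$ to contain this vector, which is then the Newton point $\nu$. In this situation we call $b$ *standard*. The linear part of $F$ then lies in $W_Z\sigma_0$, where
$$Z=\{i\in\Delta;\ (\alpha_i,\nu)=0\}.$$
In particular, for any $b$ there is a point with Hodge vector $\nu$. Applying (2.2) to the powers of $F$ gives Mazur's inequality $\boldsymbol\mu(x)^\diamond\ge\nu$.

We now compute the derivative of $f_\chi$. Let $T_y$ be the cone of initial vectors of geodesics issuing from $y$. Any two of its elements are tangent to a common apartment, in which we form their scalar product.

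The *face* of $\lambda\in V^+$ is the cone spanned by the $\omega_i$ with $(\alpha_i,\lambda)>0$. Let $\lambda=\boldsymbol\mu(y)$, and let $\chi$ lie in its face. Take an apartment containing $y$ and $Fy$, with a chart in which $Fy-y=\lambda$. Let $\tau_\chi\in T_y$ be the vector $\chi$ at $y$. Let $\tau'_\chi\in T_y$ be the image under $F^{-1}$ of the vector $-\chi$ at $Fy$.

**Lemma 2.1.** *The vectors $\tau_\chi,\tau'_\chi$ do not depend on the choices made, and the following hold.*

*(i) There are an apartment through $y$, a chart and $w\in W$ such that $\tau_\chi=\chi$ and $\tau'_\chi=-w\sigma_0^{-1}\chi$ for all $\chi$ in the face of $\lambda$.*

*(ii) Along a geodesic $y_t$ with initial vector $\xi\in T_y$, the derivative of $f_\chi$ at $t=0$ is $-(\xi,\tau_\chi)-(\xi,\tau'_\chi)$. If $\varphi$ is a differentiable $W$-invariant function with gradient $\chi$ at $\lambda$, then $\varphi\circ\boldsymbol\mu$ has the same derivative.*

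*(iii) For such a geodesic, $f_\chi(y_1)\ge f_\chi(y)-(\xi,\tau_\chi+\tau'_\chi)$. In particular, if $\tau_\chi$ and $\tau'_\chi$ are opposite, then $y$ minimizes $f_\chi$.*

**Proof.** A root which is non-negative on $\lambda$ is non-negative on $\chi$. So for small $\epsilon>0$ the point $y+\epsilon\chi$ lies in the closure of the facet of $y+\epsilon\lambda$, and likewise at $Fy$. Every apartment containing $y$ and $Fy$ contains these facets, which gives the independence. For (i), take an apartment containing the germs at $y$ of $[y,Fy]$ and $[y,F^{-1}y]$.

For small $t>0$, each of $y_t$ and $Fy_t$ stays in one facet. In an apartment containing both facets we have
$$Fy_t-y_t=\lambda+t(F\xi-\xi).$$
For small $t$ this vector is made dominant by an element of $W$ fixing $\lambda$, and hence fixing $\chi$. This gives (ii).

Finally, $-(\xi,\tau)$ is the derivative of the convex function $\frac12|\operatorname{inv}(y_1,\cdot)|^2$ at $y$ in the direction $\tau$. It is therefore subadditive in $\tau$ on the apartment of (i). So (iii) follows from (ii) and the convexity of $f_\chi$. ∎

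We also need a fact familiar from the theory of PRV components of tensor products.

**Lemma 2.2.** *If $\chi,\chi'\in V^+$ and $u\le w$ in the Bruhat order of $W$, then $\|\chi-u\chi'\|^*\le\|\chi-w\chi'\|^*$.*

**Proof.** We may assume that $w=s_\beta u$ with $\beta>0$ and $u^{-1}\beta>0$. Put $v=\chi-u\chi'$. Then
$$\chi-w\chi'=v+(u\chi',\beta^\vee)\beta,\qquad s_\beta(\chi-w\chi')=v-(\chi,\beta^\vee)\beta.$$
Both scalar products are non-negative, so $v$ lies between these two vectors. ∎

## 3. A converse to Mazur's inequality in the building

The following is Theorem B(i). Its proof uses penalization, as is usual for error bounds in convex analysis.

**Theorem 3.1.** *Let $\mu\in V^+$ with $\mu^\diamond\ge\nu$, let $x\in\mathcal B$, and put $r=R(\boldsymbol\mu(x)-\mu)$. Then there is $y$ with $\boldsymbol\mu(y)\le\mu$ and $d(x,y)\le r$.*

**Proof.** In a complete CAT(0) space, a decreasing sequence of non-empty bounded closed convex sets has non-empty intersection ([B], chapter 2). We use this twice.

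Let $P=\operatorname{Conv}(W\mu)$, and let $\varphi(v)$ be half the square of the Euclidean distance from $v$ to $P$. This function is convex, differentiable and $W$-invariant. Fix $s>0$. By the fact just recalled, the convex function
$$y\longmapsto\varphi(\boldsymbol\mu(y))+s\,d(x,y)$$
has a minimum, at a point $y$ say. Put $\lambda=\boldsymbol\mu(y)$, and let $\bar\lambda$ be the point of $P$ nearest to $\lambda$. The gradient of $\varphi$ at $\lambda$ is $\chi=\lambda-\bar\lambda$.

The vector $\chi$ is fixed by the stabilizer of $\lambda$. Since gradients of convex functions are monotone, we also have $(\chi-s_i\chi,\lambda-s_i\lambda)\ge0$. Hence $\chi$ is dominant and lies in the face of $\lambda$. The form $(\chi,\cdot)$ takes its maximum on $P$ at $\bar\lambda$, so
$$(\chi,\mu-\bar\lambda)=0,\qquad(\chi,\lambda-\mu)=|\chi|^2.\tag{3.1}$$

First move $y$ towards $x$. Minimality, Lemma 2.1(ii) and the convexity of $f_\chi$ give
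$$s\,d(x,y)\le f_\chi(x)-f_\chi(y)=(\chi,\boldsymbol\mu(x)-\mu)-|\chi|^2.\tag{3.2}$$
Next move $y$ to $y+t\xi$ in the apartment of Lemma 2.1(i). This increases $d(x,\cdot)$ by at most $t\|\xi\|$. Hence $(\xi,\chi-w\sigma_0^{-1}\chi)\le s\|\xi\|$ for all $\xi$, that is,
$$\|\chi-w\sigma_0^{-1}\chi\|^*\le s.\tag{3.3}$$

Let $w'$ be the longest element of $w\operatorname{Stab}_W(\sigma_0^{-1}\chi)$. We claim that $w'$ involves a simple reflection from every orbit $\mathcal O$. Suppose that it involves none from $\mathcal O$. Then $w$ fixes $\omega_{\mathcal O}$, and $(\alpha_i,\chi)>0$ for all $i\in\mathcal O$. So $\omega_{\mathcal O}$ lies in the face of $\lambda$, and the two vectors attached to it are opposite. By Lemma 2.1(iii), $y$ minimizes $f_{\omega_{\mathcal O}}$. Therefore
$$(\omega_{\mathcal O},\lambda)\le(\omega_{\mathcal O},\nu)\le(\omega_{\mathcal O},\mu).$$
On the other hand, $\mu-\bar\lambda\ge0$ and (3.1) imply that $(\omega_{\mathcal O},\mu-\bar\lambda)=0$. Hence $(\omega_{\mathcal O},\lambda-\mu)=(\omega_{\mathcal O},\chi)>0$. This contradiction proves the claim.

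A subword of a reduced expression of $w'$ now gives $u\le w'$ such that $u\sigma_0^{-1}=c^{-1}$ for a twisted Coxeter element $c$. By Lemma 2.2 and (3.3) we have $\|\chi-c^{-1}\chi\|^*\le s$. Combining (2.1) with (3.2), we obtain
$$s\,d(x,y)+|\chi|^2\le rs.$$
So for every $s>0$ the bounded closed convex set
$$\{y;\ d(x,y)\le r,\ \ \varphi(\boldsymbol\mu(y))\le rs/2\}$$
is non-empty. Any point common to all these sets is as required. ∎

## 4. Optimality

The extremal points come from Steinberg's cross-section, whose Newton strata were studied by Nie [N]. We give a direct argument in the form we need.

**Proposition 4.1.** *Let $c$ be a twisted Coxeter element. After replacing $b$ by a $\sigma$-conjugate, there is an affine map $\gamma\in\tilde W\sigma$ of $\mathcal A$, with linear part $c$, which has the following property. Let $\lambda\in V^+$ with $\lambda^\diamond\ge\nu$, and let $x_\lambda\in\mathcal A$ be the solution of $\gamma x-x=\lambda$. Then $\boldsymbol\mu(x_\lambda)=\lambda$, and for all $y\in\mathcal B$ and $\chi\in V^+$,*
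$$(\chi,\lambda-\boldsymbol\mu(y))\le\max_{u\in W}\,(u\operatorname{inv}(x_\lambda,y),\ \chi-c^{-1}\chi).\tag{4.1}$$

**Proof.** Start with $b$ standard, and write $c=s_{i_1}\cdots s_{i_r}\sigma_0$. Choose a lift $\dot n$ of an element of $W_a$, coming from $G_{\rm sc}(L)$, such that the map $\gamma$ induced by $\dot nF$ has linear part $c$.

Let $\mathcal O_k$ be the orbit of $i_k$. Put $\chi_k=\omega_{\mathcal O_k}$ and $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Then
$$c\chi_k=s_{\beta_k}\chi_k=\chi_k-\beta_k.$$
So the affine function $a_k(z)=(\chi_k,z-\gamma^{-1}z-\nu)$ has gradient $\beta_k$.

Suppose that $i_k\notin Z$. We claim that $a_k=0$ is a wall. Let $\rho\in W_a$ be the reflection in some wall with direction $\beta_k$. The linear parts of $\rho\gamma$ and of $F|_{\mathcal A}$ fix $\chi_k$, and these two maps differ by an element of $W_a$. Since $(\chi_k,Q^\vee)\subset\mathbb Z$, the function $(\chi_k,\rho\gamma x-x-\nu)$ of $x$ is a constant integer. Taking $\gamma x$ on the wall of $\rho$, we see that $a_k$ takes an integer value there. This proves the claim.

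For $i_k\notin Z$ choose a root group element $u_k$ whose fixed set in $\mathcal A$ is $\{a_k\ge0\}$. Put
$$F'=\Big(\prod_{i_k\notin Z}u_k\Big)\dot nF.$$
Then $F'$ agrees with $\gamma$ on the set $D=\{x;\ (\gamma x-x)^\diamond\ge\nu\}$.

Let $\nu'$ be the Newton point of $F'$. Mazur's inequality at $x_\nu$ gives $\nu'\le\nu$. Fix $k$ with $i_k\notin Z$. Let $\eta$ be the sum of the positive coroots in the span of $\Delta\setminus\mathcal O_k$, and put $\lambda=\nu+\epsilon\eta$ with $\epsilon>0$ small. Then $\lambda$ is dominant and regular. At $z=\gamma x_\lambda$ we have $a_k(z)=0$, and $a_l(z)>0$ for $l\ne k$. So the $u_l$ with $l\neq k$ fix a neighbourhood of $z$ in $\mathcal A$.

The angle between the vectors $\tau_{\chi_k}$ and $\tau'_{\chi_k}$ for $F'$ at $x_\lambda$ is therefore the angle at $z$ between $u_k(s_{\beta_k}\chi_k)$ and $-\chi_k$. Both $s_{\beta_k}\chi_k$ and $-\chi_k$ point into the half-apartment $H=\{a_k\le0\}$. The union $H\cup u_kH$ is an apartment, in which $u_k|_H$ is the reflection in the wall. So the two vectors are opposite. By Lemma 2.1(iii),
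$$(\chi_k,\nu')\ge(\chi_k,\lambda)=(\chi_k,\nu).$$
Hence $\nu-\nu'$ is a non-negative combination of the $\alpha_i^\vee$ with $i\in Z$. It follows that $|\nu-\nu'|^2=-(\nu-\nu',\nu')\le0$, so $\nu'=\nu$. Since $F'F^{-1}$ comes from $G_{\rm sc}(L)$, the Kottwitz invariants agree too. So $F'$ is conjugate to $F$ ([K1], 4.13), and we replace $F$ by $F'$.

Now $\boldsymbol\mu(x_\lambda)=\lambda$ is clear. In proving (4.1) we may assume, by continuity, that $\lambda$ is regular and that $x_\lambda$ is an interior point of $D$. Then $\tau_\chi=\chi$ and $\tau'_\chi=-c^{-1}\chi$, and (4.1) follows from Lemma 2.1(iii). ∎

If $\boldsymbol\mu(y)\le\mu$, then (4.1) gives $(\chi,\lambda-\mu)\le d(x_\lambda,y)\,\|\chi-c^{-1}\chi\|^*$. Choose $c$ to attain the maximum in the definition of $R(\lambda-\mu)$. This proves Theorem B(ii).

Now let $G=\mathrm{GL}_n$. The points of $\mathcal B$ are the split valuations on $N$, up to constants. The point with coordinates $(x_j)$ in a basis $(e_j)$ is the valuation
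$$\sum a_je_j\longmapsto\min_j(\operatorname{val}a_j-x_j).$$
If the $x_j$ are integers, it corresponds to the lattice $\bigoplus\pi^{x_j}O_Le_j$.

Take for $c$ the cycle $j\mapsto j+1$. Then $\gamma x=\zeta+cx$ with $\zeta\in\mathbb Z^n$, and $x_\lambda$ has coordinates $\zeta[j]-\lambda[j]$. After rescaling the basis we get
$$x_\lambda=(-\lambda[1],\dots,-\lambda[n]).\tag{4.2}$$
For integral $\lambda$ this is a lattice $M_\lambda$ with Hodge vector $\lambda$.

**Corollary 4.2.** *If $M'\subset M_\lambda$ and $\boldsymbol\mu(M')\le\mu$, then $\operatorname{inv}(M_\lambda,M')[k]\ge\delta[k]$ for all $k$.*

**Proof.** Choose $S\subset\{1,\dots,n-1\}$ with $|S|\le k$ and $\delta[k]=\sum_{i\in S}(\lambda[i]-\mu[i])$. For $\chi=\sum_{i\in S}\omega_i$ we have $\chi-c^{-1}\chi=\sum_{i\in S}(\epsilon_i-\epsilon_n)$, where $(\epsilon_i)$ is the standard basis. Put $\xi=\operatorname{inv}(M_\lambda,M')$, whose entries are non-negative. By (4.1),
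$$\delta[k]\le\xi[\,|S|\,]-|S|\,\xi_n\le\xi[k].\qquad∎$$

Together with Proposition 1.1, this proves Theorem A(i).

## 5. Prescribing the Hodge vector exactly

We begin with the Hodge–Newton decomposition ([Ka], 1.6.1; [K2]) for arbitrary points of the building. Let $b$ be standard, and let $Y\supset Z$ be a $\sigma_0$-stable subset of $\Delta$. Let $\mathcal B_Y\subset\mathcal B$ be the union of the apartments of the corresponding Levi subgroup over $L$. It is closed, convex and $F$-stable. Write $\operatorname{inv}_Y$ for the $Y$-dominant relative position in $\mathcal B_Y$.

**Lemma 5.1.** *Let $\mu\in V^+$ satisfy $(\omega_{\mathcal O},\mu-\nu)=0$ for all orbits outside $Y$. If $\boldsymbol\mu(y)\le\mu$, then $y\in\mathcal B_Y$, and $\mu-\operatorname{inv}_Y(y,Fy)$ is a non-negative combination of the $\alpha_i^\vee$ with $i\in Y$.*

**Proof.** We may assume that $Y\ne\Delta$. Put $\chi=\sum_{i\notin Y}\omega_i$. Take $m$ such that $F^m$ translates $\mathcal A$ by $m\nu$, and consider the convex function $f(z)=(\chi,\operatorname{inv}(z,F^mz))$. We have $f(x_0)=m(\chi,\nu)$, and $f(y)\le m(\chi,\nu)$ by (2.2).

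Let $q$ be the last point of $[x_0,y]$ in $\mathcal B_Y$, and suppose that $q\ne y$. The vector $\operatorname{inv}_Y(q,F^mq)$ stays within a bounded distance of $m\nu$. So for large $m$ it is dominant, $\chi$ lies in its face, and $f(q)=m(\chi,\nu)$. Let $\xi$ be the initial vector of $[q,y]$. Since $f\le f(q)$ on $[q,y]$, Lemma 2.1(ii) for $F^m$ gives
$$(\xi,\chi)+(\xi,-\chi)\ge0.$$

Consider the two Busemann functions of the line $q+\mathbb R\chi$ which vanish at $q$. They are affine on an initial part of $[q,y]$, and by the last inequality their sum is at most $0$ there. But this sum is positive outside the union of the lines parallel to $q+\mathbb R\chi$, and that union is $\mathcal B_Y$. This contradicts the choice of $q$. Hence $y\in\mathcal B_Y$.

Finally, $\operatorname{inv}_Y(y,Fy)\le\boldsymbol\mu(y)\le\mu$, and the pairing of $\operatorname{inv}_Y(y,Fy)$ with $\chi$ is $(\chi,\nu)=(\chi,\mu)$. This gives the second assertion. ∎

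We return to $\mathrm{GL}_n$.

**Theorem 5.2.** *Let $M$ have Hodge vector $\lambda$, and let $\mu\in(\mathbb Z^n)_+$ with $\mu\ge\nu$. Then there is a lattice $M'$ with $\boldsymbol\mu(M')=\mu$ and $\pi^{h(\lambda)+h(\mu)}M\subset M'\subset M$.*

**Proof.** Call a lattice *minimal* if it has the form $\{z;\ y(z)>-1\}$ for a valuation $y$ with Hodge vector $\nu$. If $y$ has coordinates $(y_j)$, this lattice is $\bigoplus\pi^{\lfloor y_j\rfloor}O_Le_j$.

We first recall why $\operatorname{Aut}(N,F)$ is transitive on minimal lattices. By Lemma 5.1 with $Y=Z$, the valuation $y$ is split by the slope decomposition, and $y(Fz)=y(z)+s$ on the part of slope $s$. So we may assume that $N$ has the single slope $a/m$, with $mk+al=1$. Put $\Theta=\pi^{-a}F^m$ and $\Pi=\pi^kF^l$. A minimal lattice $\Lambda$ satisfies $\Theta\Lambda=\Lambda$ and $\Pi\Lambda\subset\Lambda$, so it is generated by $\Lambda^\Theta$.

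Let $E_m/E$ be unramified of degree $m$. On $N^\Theta$ we have $\Pi^m=\pi$, and $\Lambda^\Theta$ is a lattice over the maximal order $O_{E_m}[\Pi]$ of a division algebra. Any two such lattices in $N^\Theta$ are isomorphic. An isomorphism between them extends to an automorphism of $N$ commuting with $\Pi^a\Theta^k=F$.

Now take the norm $\|\xi\|=\max\xi_j-\min\xi_j$, and put $t=\max_i(\lambda[i]-\nu[i])$. For a Coxeter element $c$, let $\xi$ be $t$ times the indicator function of $\{j;\ c(j)>j\}$. For $0<i<n$ we have
$$(\xi-c\xi)[i]=t\cdot\#\{j\le i;\ c(j)>i\}\ge t.$$
Hence $R(\lambda-\nu)\le t$. By Theorem 3.1 there is a valuation with Hodge vector $\nu$ whose coordinates in some basis of $M$ lie in $[0,t]$. It gives a minimal lattice $M_0$ with
$$\pi^{h(\lambda)}M\subset M_0\subset M.\tag{5.1}$$

By (4.2), the minimal lattice $M_0'$ attached to $x_\nu$ satisfies $\pi^{h(\mu)}M_\mu\subset M'_0\subset M_\mu$. Choose $g\in\operatorname{Aut}(N,F)$ with $gM_0'=M_0$, and put $M'=\pi^{h(\mu)}gM_\mu$. ∎

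**Remark 5.3.** The exponent in Theorem 5.2 cannot be lowered for $n\ge3$. Given integers $h,h'\ge0$, let $\nu$ be integral with $\nu_i-\nu_{i+1}>h+h'$ for all $i$. Put $\lambda=\nu+h\alpha_1^\vee$ and $\mu=\nu+h'\alpha_2^\vee$. Let $N=\bigoplus N_i$ be the slope decomposition, and let $p_2$ be the projection to $N_2$.

Let $M$ and $M'$ have Hodge vectors $\lambda$ and $\mu$. By the Hodge–Newton decomposition,
$$M=M_{12}\oplus M_3\oplus\cdots,\qquad M'=M'_1\oplus M'_{23}\oplus\cdots,$$
where the subscripts indicate the slopes present. If $p_2M/(M\cap N_2)$ has length $k$, then $FM_{12}\subset\pi^{\nu_2-k}M_{12}$, so $k\ge h$. In the same way, $p_2M'/(M'\cap N_2)$ has length at least $h'$. If $\pi^rM\subset M'\subset M$, the two decompositions give
$$\pi^rp_2M\subset M'\cap N_2\subset p_2M'\subset M\cap N_2\subset p_2M.$$
Hence $r\ge h+h'$. This completes the proof of Theorem A.

**Remark 5.4.** In Theorem A(i) one cannot require $\boldsymbol\mu(M')=\mu$. Let $a\geq 2$, and let $M$ have a basis with
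$$Fe_1=\pi^ae_3,\qquad Fe_2=e_2,\qquad Fe_3=\pi^{-a}e_1.$$
Then $\nu=0$ and $\lambda=(a,0,-a)$. Suppose that $\pi^hM\subset M'\subset M$ with $2h<a$. Let $\pi^iO_L$ be the set of third coordinates of elements of $M'$, and let $M'\cap Le_1=\pi^jO_Le_1$. Put $r=i-j-a$, so that $r<-h$.

In $F^{\pm1}(\sum z_ke_k)$, the term $\pi^{-a}\sigma^{\pm1}(z_3)e_1$ maps $M'$ into $\pi^rM'$ but not into $\pi^{r+1}M'$. The other terms map $M'$ into $M\subset\pi^{r+1}M'$. So $r$ is the smallest Hodge slope of both $F$ and $F^{-1}$ on $M'$, and $\boldsymbol\mu(M')=(-r,0,r)$. Consequently, to reach $\mu=(a,-1,1-a)=\lambda-\alpha_2^\vee$ exactly, one needs $h\ge a/2$.

## 6. General parahoric subgroups

Let $G$ be arbitrary again. Let $I$ be the Iwahori subgroup of $\mathfrak a$, and let $o$ be the barycenter of $\mathfrak a$. For a translation $t^\mu\in\tilde W$, let $\operatorname{Adm}(\mu)$ be the set of elements below some $t^{u\mu}$, $u\in W$, in the Bruhat order. For a $\sigma$-stable parahoric subgroup $K\supset I$,
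$$X(\mu,b)_K=\{g\in G(L)/K;\ g^{-1}b\sigma(g)\in K\operatorname{Adm}(\mu)K\}.$$
For dominant $\mu$, the condition $[b]\in B(G,\mu)$ means that $b$ and $t^\mu$ have the same Kottwitz invariant and that $\nu\le\mu^\diamond$.

We use the following results, for dominant $\mu$ and $\mu'$.

(a) Every class in $B(G,\mu)$ is represented by an element of $\operatorname{Adm}(\mu)$ ([H2], Proposition 4.1).

(b) $\operatorname{Adm}(\mu)\operatorname{Adm}(\mu')=\operatorname{Adm}(\mu+\mu')$ (due to Zhu; [H2], Theorem 5.1).

In [H2] the group is semisimple and tamely ramified. This is no restriction. Both assertions concern only the action of $\tilde W$ and $\sigma$ on $\mathcal A$, and every affine Dynkin diagram with an automorphism comes from an adjoint group split over $L$.

Admissible elements are permissible ([KR0], section 11). So the barycenter $y$ attached to a point of $X(\mu,b)_K$ satisfies $\boldsymbol\mu(y)\le\mu$, which gives the lower bound in Theorem C. The upper bound follows from Theorem 3.1 and the next proposition, by projecting from $I$ to $K$. From now on distances are Euclidean.

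**Proposition 6.1.** *There is a constant $C$, depending only on $G$, with the following property. If $[b]\in B(G,\mu)$ and $\boldsymbol\mu(x)\le\mu$, then $x$ is within distance $C$ of $go$ for some $g\in X(\mu,b)_I$.*

We need two lemmas.

**Lemma 6.2.** *There is $\theta\in V$ such that $w\in\operatorname{Adm}(\eta)$ whenever $\eta$ is dominant, $w\in W_at^\eta$ and $\operatorname{inv}(o,wo)\le\eta-\theta$.*

**Proof.** Identify $W$ with the stabilizer of a special vertex of $\mathfrak a$, and choose a dominant $\theta_0\in Q^\vee$ with $W\subset\operatorname{Adm}(\theta_0)$. Write $w=t^\xi u$ with $u\in W$, and let $\xi^+$ be the dominant conjugate of $\xi$. By (b) we have $w\in\operatorname{Adm}(\xi^++\theta_0)$. The vector $\xi^+-\operatorname{inv}(o,wo)$ is bounded. So for suitable $\theta$ the difference $\eta-\xi^+-\theta_0$ is a sum of positive coroots, and then $\operatorname{Adm}(\xi^++\theta_0)\subset\operatorname{Adm}(\eta)$. ∎

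Let $b$ be standard. Suppose that $Y\supset Z$ is the union of two mutually orthogonal $\sigma_0$-stable sets $J$ and $Z'$. Then
$$V=V_J\oplus V_{Z'}\oplus V_0,\qquad\mathcal B_Y=\mathcal B_J\times\mathcal B_{Z'}\times V_0,$$
and $F$ respects this product. Let $H_J$ and $H_{Z'}$ be the subgroups of $G(L)$ generated by the corresponding root groups. Each acts only on its own factor.

**Lemma 6.3.** *Let $y,y'\in\mathcal B_Y$. Suppose that their components in $\mathcal B_{Z'}$ are fixed by $F$, and that $F$ displaces their components in $V_0$ by the same vector. Then there is $j\in G(L)$, commuting with $F$ and preserving $\mathcal B_Y$, such that the last two components of $jy$ and $y'$ are at a distance bounded in terms of $G$.*

**Proof.** By Lang's theorem, every fixed point in $\mathcal B_{Z'}$ lies in the closure of an $F$-stable alcove, and the $F$-fixed elements of $H_{Z'}$ are transitive on such alcoves. The linear part of $F$ on $V_0$ is $\sigma_0$, so the components in $V_0$ differ by an element of $V_0^{\sigma_0}$. The cocharacters of our torus which come from $G_{\rm der}$ and lie in $V_0^{\sigma_0}$ form a lattice in this space. Their values at $\pi$ commute with $F$ and translate the factor $V_0$. ∎

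**Proof of Proposition 6.1.** Suppose that $(\mu_k,b_k,x_k)$ is a sequence of data as in the proposition for which the distance tends to infinity. Let $\nu_k$ be the Newton points.

*Step 1: passing to a subsequence.* The numbers $(\alpha_i,\mu_k)$, $(\alpha_i,\nu_k)$ and $(\omega_{\mathcal O},\mu_k-\nu_k)$ are non-negative rationals with bounded denominators. We may assume that each of these sequences is either constant, or positive and strictly increasing. Then $Z$ is independent of $k$. Let $J$ be the union of the orbits for which $(\omega_{\mathcal O},\mu_k-\nu_k)$ increases. We may also assume that the projection of $\mu_k-\nu_k$ to $V_J$ is constant modulo $Q_J^\vee$.

Put $\eta_k=\mu_k-\mu_1$. Both $\eta_k$ and $\nu_k-\nu_1$ are dominant, and
$$\eta_k^\diamond-(\nu_k-\nu_1)=\sum_{i\in J}n_{ik}\alpha_i^\vee,\qquad n_{ik}\to\infty,\tag{6.1}$$
with $n_{ik}>0$ for $k>1$. Put $Z'=Z\setminus J$. Pairing (6.1) with $\alpha_i$ for $i\in Z'$ gives a non-negative left side and a non-positive right side. Hence $Z'$ is orthogonal to $J$ and to all $\eta_k$. Put $Y=J\cup Z'$.

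*Step 2: choosing representatives.* By (a) we may take $b_1=\dot w_1$ with $w_1\in\operatorname{Adm}(\mu_1)$, and we choose $V^+$ so that $b_1$ is standard. Put $F_1=b_1\sigma$, and fix $x_0\in\mathcal A$ with $F_1x_0=x_0+\nu_1$.

The $V_J$-component $q_k$ of $\eta_k-(\nu_k-\nu_1)$ lies in $Q_J^\vee$. Put $\zeta_k=\eta_k-q_k$. Then $\zeta_k-(\nu_k-\nu_1)$ lies in $V_0$, and by (6.1) its $\sigma_0$-average is zero. The linear part of $F_1$ fixes $\nu_k-\nu_1$ and equals $\sigma_0$ on $V_0$. So $\dot t^{\zeta_k}b_1$ is standard with Newton point $\nu_k$, and it has the Kottwitz invariant of $t^{\mu_k}$. We may therefore take $b_k=\dot t^{\zeta_k}b_1$. Put $F_k=b_k\sigma$.

*Step 3: moving $x_k$.* Let $J_a$ be the connected components of $J$. A subscript $a$ denotes the corresponding component of a vector, a point or an alcove. Call $a$ *large* if $(\alpha_i,\eta_k)\to\infty$ for some $i\in J_a$. Otherwise call it *small*; then $(\eta_k)_a=0$. By (6.1), every $\sigma_0$-orbit of components contains a large one.

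For each large $a$ choose such an $i$, and let $\psi_a\in V_{J_a}$ be the corresponding fundamental coweight of $J_a$. Its coefficients on the simple coroots of $J_a$ are all positive. Let $D>0$ be a number to be fixed in Step 4, and put
$$\mu'_k=\nu_1+\eta_k-D\sum_{a\ \rm large}\psi_a.$$
For large $k$ this vector is dominant, and by (6.1) the difference $(\mu_k')^\diamond-\nu_k$ is a non-negative combination of the $\alpha_i^\vee$ with $i\in J$. The vector $\mu_k-\mu'_k$ is independent of $k$. So Theorem 3.1 gives a point $y$ with $\boldsymbol\mu(y)\le\mu'_k$, at a distance from $x_k$ which is bounded independently of $k$.

By Lemma 5.1 we have $y\in\mathcal B_Y$ and
$$\operatorname{inv}_Y(y,F_ky)_a\le(\mu'_k)_a\qquad\text{for all }a.\tag{6.2}$$
The same lemma shows that $F_k$ fixes the component of $y$ in $\mathcal B_{Z'}$, and displaces its component in $V_0$ by the projection of $\nu_1+\eta_k$. These two statements also hold for $x_0$. Elements commuting with $F_k$ preserve $X(\mu_k,b_k)_I$. So by Lemma 6.3 we may assume that the last two components of $y$ are at bounded distance from those of $o$.

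*Step 4: choosing an alcove.* We construct $m=\prod m_a\in H_J$. For large $a$, choose $m_a$ such that $y_a$ lies in the closure of $m_a\mathfrak a_a$. For small $a$, choose $m_a$ such that
$$m_a\mathfrak a_a=(F_kmF_1^{-1}\mathfrak a)_a.$$
The right side depends only on the factor of $m$ at $\sigma_0^{-1}a$. So these choices can be made successively, going round each orbit from a large component.

For small $a$, (6.2) shows that $y_a$ and $(F_ky)_a$ are at distance at most $|\nu_1|$. It follows that the distance from $m_ao_a$ to $y_a$ is bounded for every $a$, independently of $k$ and $D$.

Consider the element
$$m^{-1}b_k\sigma(m)b_1^{-1}=m^{-1}F_kmF_1^{-1}\in H_J\,\dot t^{\zeta_k}.$$
By the Bruhat decomposition of $H_J$, it lies in $(I\cap H_J)\,\dot u\,(I\cap H_J)$ for some $u\in W_{{\rm aff},J}\,t^{\eta_k}$, where $W_{{\rm aff},J}$ is the affine Weyl group of $J$. On the small components $u$ is trivial, by construction. On a large component, (2.2) and (6.2) give
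$$\operatorname{inv}_Y(o,uo)_a\le(\eta_k)_a-D\psi_a+\theta_a,$$
where $\theta_a$ is independent of $k$ and $D$.

Now fix $D$ so large that Lemma 6.2 applies to each large $J_a$. Then $u\le t^{z\eta_k}$ for some $z\in W_J$, in the Bruhat order attached to $J$ and $\mathfrak a$. The same inequality holds in $\tilde W$. Indeed, for a reflection $\rho\in W_{{\rm aff},J}$, in both orders $\rho u<u$ means that the wall of $\rho$ separates $\mathfrak a$ from $u\mathfrak a$. So $u\in\operatorname{Adm}(\eta_k)$, and (b) gives
$$m^{-1}b_k\sigma(m)\in IuIw_1I\subset\bigcup_{u'\le u}Iu'w_1I\subset I\operatorname{Adm}(\mu_k)I.$$
Thus $m\in X(\mu_k,b_k)_I$, and $mo$ is at bounded distance from $y$, hence from $x_k$. This contradicts the choice of the sequence. ∎

**Remark 6.4.** Theorem A(ii) also has an analogue for all $G$. Suppose that the norm is symmetric. Apply Theorem 3.1 with $\mu=\nu$, and then Lemmas 5.1 and 6.3 with $J=\emptyset$ and $Y=Z$. We find that for all $x,x'\in\mathcal B$ there is $j\in G(L)$, commuting with $F$, such that
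$$d(x,jx')\le R(\boldsymbol\mu(x)-\nu)+R(\boldsymbol\mu(x')-\nu)+C,$$
where $C$ depends only on $G$ and the norm. For quasi-split $G$ and $[b]\in B(G,\mu)$, one can take for $x'$ a special vertex with Hodge vector exactly $\mu$, which exists by [G] and [H1], Theorem 7.1.
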